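\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[$K$-theory of hyperbolic reflection groups]{A counting proof for the $K$-theory of hyperbolic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia which determines the $K$-theory of the
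reduced $C^*$-algebra of a cocompact reflection group of hyperbolic $3$-space. The main point is that $K_0$ has no torsion.
We show this by finding a generating set whose size equals the rank. The argument needs no character tables, matrix
reductions or computer checks, and it produces a basis of $K_0$.
\end{abstract}

\maketitle


\section{Introduction}

When a discrete group $\Gamma$ satisfies the Baum--Connes conjecture, the groups $K_*(C^*_r(\Gamma))$ are assembled from
the representation rings of its finite subgroups. Their ranks are accessible through L\"uck's equivariant Chern
character~\cite{L02}, and were worked out for $3$-orbifold groups by Lafont, Ortiz and S\'anchez-Garc\'ia~\cite{LOS12}.
Their torsion is more delicate. Among Coxeter groups, S\'anchez-Garc\'ia~\cite{SG07} obtained the integral answer for the
right-angled ones and, more generally, the even ones. Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia~\cite{LORS} then treated all
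cocompact reflection groups of $\mathbb H^3$. The purpose of this paper is to give a simpler proof of their result.

\begin{mainthm}[\cite{LORS}]
Let $\cP\subset\mathbb H^3$ be a compact polyhedron whose dihedral angles are integer submultiples of $\pi$, and let $\Gamma$ be
the group generated by the reflections in its faces. Then
$$ K_0(C_r^*(\Gamma)) \cong \Z^{cf(\Gamma)} \quad\text{and}\quad K_1(C_r^*(\Gamma)) \cong \Z^{cf(\Gamma)-\chi(\cC)},$$
and both exponents are given by explicit formulas in the combinatorics and the angles of $\cP$.
\end{mainthm}

In this statement $cf(\Gamma)$ counts the conjugacy classes of finite order elements of $\Gamma$, and $\chi(\cC)$ is the Euler
characteristic of the Bredon chain complex $\cC$ recalled in Section~\ref{sec:bredon}.

The hard part is to exclude torsion from $H_0(\cC)\cong K_0(C_r^*(\Gamma))$. In~\cite{LORS} this is done through a criterion on the
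minors of certain blocks of the differential $\partial_1$. Verifying the criterion takes simultaneous changes of basis in all the
representation rings, tables of all the induction maps, and a computer calculation. A second, geometric argument in that
paper applies only when every vertex group is $D_m\times C_2$ with $m\ge 3$. We are not aware of any other proof of the general case.

Our proof never computes $\partial_1$. Each element of finite order is \emph{essential} in exactly one cell stabilizer $W$,
meaning that it has the same fixed set as $W$. On the other hand, modulo characters induced from smaller stabilizers, the
representation ring of $W$ needs only one additive generator for each essential conjugacy class. Summing over the
conjugacy classes of stabilizers, we find that $H_0(\cC)$ is generated by $cf(\Gamma)$ elements. Its rank is at least $cf(\Gamma)$,
so these elements form a basis.

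This strategy comes from the representation theory of Weyl groups. The quotient of the representation ring just
described is the group of \emph{elliptic representations}, studied by Reeder~\cite{R01}. For a finite Weyl group,
Solleveld~\cite[\S1.1]{S18} proved that it is torsion-free, using the Springer correspondence. He deduced a basis of the
representation ring by an induction and a count, and applied this to the equivariant $K$-theory of finite group actions with
Weyl groups as isotropy groups. Our Section~\ref{sec:basis} carries his induction and count over to the infinite group $\Gamma$.
We do not use his theorem, which does not cover the non-crystallographic stabilizers occurring here. Its place is taken by
the elementary Lemma~\ref{lem:local}. Filtering by the rank of the finite special subgroups is also the method of~\cite{SG07}.

The paper is arranged as follows. Section~\ref{sec:background} lists the standard facts we use, including the reduction to Bredon
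homology. Section~\ref{sec:higher} deals with the homology in positive degrees, by a condensed form of the argument
in~\cite[\S3]{LORS}. Section~\ref{sec:H0} constructs the basis of $H_0(\cC)$. Section~\ref{sec:formulas} gives the formulas for
$cf(\Gamma)$ and $\chi(\cC)$. The first of these corrects the one in the arXiv version of~\cite{LORS}; see Remark~\ref{rem:correction}.


\section{Background material}\label{sec:background}

\subsection{The tiling and its stabilizers}\label{sec:tiling}
A reference for this subsection is~\cite{Davis}. Put $X=\mathbb H^3$, and write $\cP^{(d)}$ for the set of $d$-dimensional cells of $\cP$.
We reserve the word \emph{face} for $d=2$. An edge $e$ with dihedral angle $\pi/m_e$ has \emph{label} $m_e$. The reflections $s_f$ in the
faces $f$ are Coxeter generators of $\Gamma$, with one relation $(s_fs_{f'})^{m_e}=1$ for each edge $e=f\cap f'$.

Each $\Gamma$-orbit meets $\cP$ exactly once, and the translates of the cells of $\cP$ make $X$ a $\Gamma$-CW-complex. The fixed set $X^G$
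of a finite subgroup $G$ is a non-empty totally geodesic subspace, and a subcomplex. In particular, $X$ is a classifying space for
proper actions.

We call the stabilizer $\Gamma_\sigma$ of a cell $\sigma$ of $X$ a \emph{cell group}. For $\sigma\subset\cP$ it is a finite Coxeter group,
whose generating set $S$ consists of the reflections in the $3-\dim\sigma$ faces containing $\sigma$. Every subset of $S$ generates
a cell group. The fixed set of $\Gamma_\sigma$ is the totally geodesic subspace spanned by $\sigma$, and $\Gamma_\sigma$ is the pointwise
stabilizer of this subspace. Thus a cell group is determined by its fixed set.

The cell groups in dimensions $3$, $2$ and $1$ are the trivial group, $C_2$, and the dihedral group $D_{m_e}$ of order $2m_e$.
A vertex group is one of the spherical triangle groups
\begin{gather*}
\Delta(2,2,m)= D_m\times C_2\ \ (m\ge 2),\qquad \Delta(2,3,3)= S_4,\\
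\Delta(2,3,4)= S_4\times C_2,\qquad \Delta(2,3,5)= A_5\times C_2,
\end{gather*}
where the three numbers are the labels at the vertex. The displayed factor $C_2$ always reverses orientation: it is generated by a
reflection in $\Delta(2,2,m)$, and by the central inversion in the last two groups.

We also recall a fact about an arbitrary Coxeter group. Two generators are conjugate exactly when they are connected by a chain of
odd labels, and the linear (that is, degree one) characters are obtained by choosing one sign for each conjugacy class of
generators. Indeed, the generators of $D_m$ are conjugate for odd $m$, and a choice of signs respects the Coxeter relations exactly
when it is constant along odd labels.

\subsection{Bredon homology and $K$-theory}\label{sec:bredon}
For a finite subgroup $G\le\Gamma$, let $R(G)$ be the ring of virtual complex characters. It is free abelian on the irreducible
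characters, whose number is the number $c(G)$ of conjugacy classes of $G$. We write $\one$ for the trivial character and $\eps$ for the
orientation character. The Bredon chain complex $\cC$ is given by
$$\cC_d=\bigoplus_{\sigma\in\cP^{(d)}}R(\Gamma_\sigma),\qquad
\partial_d\,\rho=\sum_{\sigma'\in\cP^{(d-1)},\ \sigma'\subset\sigma}[\sigma:\sigma']\,\Ind_{\Gamma_\sigma}^{\Gamma_{\sigma'}}\rho
\quad\text{for }\rho\in R(\Gamma_\sigma).$$
Here the $[\sigma:\sigma']=\pm1$ are the incidence numbers of $\cP$, and we orient the faces as the boundary of $\cP$. We abbreviate
$H_d(\cC)$ to $H_d$. As in~\cite{LORS}, the link with $K$-theory is the following standard statement.

\begin{prop}\label{prop:BC}
If $H_2=H_3=0$, then $K_i(C^*_r(\Gamma))\cong H_i$ for $i=0,1$.
\end{prop}

\begin{proof}
The group $\Gamma$ has the Haagerup property~\cite{BJS88}, so the assembly map $K_i^\Gamma(X)\to K_i(C_r^*(\Gamma))$ is an
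isomorphism~\cite{HK01}. The equivariant Atiyah--Hirzebruch spectral sequence converges to $K_*^\Gamma(X)$, and has
$E^2_{p,q}=H_p$ for even $q$ and $E^2_{p,q}=0$ for odd $q$; see~\cite[pp.~49--50]{MV03}. Under our hypothesis it collapses, with a single
term in each total degree.
\end{proof}


\section{The Bredon chain complex in positive degrees}\label{sec:higher}

The computation below is that of~\cite[\S3]{LORS}. Doing it modulo $p$ as well as over $\Z$ settles $H_1$ and $H_2$ together.

\begin{thm}\label{thm:higher}
We have $H_3=H_2=0$, and $H_1$ is free abelian.
\end{thm}

\begin{proof}
Let $k$ be $\Z$ or $\Z/p$ with $p$ prime. We show that $\cC\otimes k$ is exact in degrees $3$ and $2$. The map $\partial_3$ sends $a\in k$
to the chain with entry $a\one+a\eps$ at every face, so it is injective.

Let $x$ be a $2$-cycle, with entry $x_f=a_f\one+b_f\eps$ at the face $f$. At an edge $e=f\cap f'$, the cycle condition says that
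$x_f$ and $x_{f'}$ induce the same element of $R(\Gamma_e)\otimes k$. By Frobenius reciprocity, a linear character $\lambda$ of
$\Gamma_e$ has coefficient $a_f$ in $\Ind x_f$ if $\lambda(s_f)=1$, and coefficient $b_f$ if $\lambda(s_f)=-1$.
Taking $\lambda=\one$ and $\lambda=\eps$ gives $a_f=a_{f'}$ and $b_f=b_{f'}$. As $\partial\cP$ is connected, $a_f=a$ and $b_f=b$ are independent
of $f$. Some edge has label $2$, since every vertex has such an edge. There we can take $\lambda(s_f)=1$ and $\lambda(s_{f'})=-1$,
which gives $a=b$. Hence $x=\partial_3a$.

The case $k=\Z$ gives $H_3=H_2=0$. By the universal coefficient theorem, $H_2(\cC\otimes\Z/p)=0$ maps onto
$\operatorname{Tor}(H_1,\Z/p)$. So the finitely generated group $H_1$ has no $p$-torsion for any $p$.
\end{proof}

The remaining homology group is computed in the next section.

\begin{thm}\label{thm:H0}
The group $H_0$ is free abelian of rank $cf(\Gamma)$.
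\end{thm}

Together these theorems give $\chi(\cC)=cf(\Gamma)-\operatorname{rank}H_1$, so $H_1\cong\Z^{cf(\Gamma)-\chi(\cC)}$. The two isomorphisms of the
Main Theorem then follow from Proposition~\ref{prop:BC}.


\section{A basis for $H_0$ -- the counting approach}\label{sec:H0}

\begin{definition}
Let $W$ be a cell group. An element $g\in W$ is \emph{essential} in $W$ if $X^g=X^W$, and $\bar c(W)$ is the number of $W$-conjugacy
classes of essential elements. We set
$$I(W)=\sum_{V\subsetneq W}\Ind_V^WR(V),\qquad \Rbar(W)=R(W)/I(W),$$
where $V$ runs over the cell groups properly contained in $W$.
\end{definition}

In the literature on finite Coxeter groups, essential elements are called elliptic or cuspidal. The trivial group and $C_2$ each have
one essential element. In $D_m$ the essential elements are the non-trivial rotations, so $\bar c(D_m)=\lfloor m/2\rfloor$. In a vertex group
they are the orientation-reversing elements other than reflections. Note that $I(W)$ is an ideal, because
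$\rho\cdot\Ind_V^W\psi=\Ind_V^W(\rho|_V\cdot\psi)$.

Fix a set $\cW$ of representatives for the finitely many $\Gamma$-conjugacy classes of cell groups.

\subsection{Counting conjugacy classes}
The analogue of our first lemma for finite Coxeter groups is well known; see~\cite[\S3.2]{GP00}.

\begin{lemma}\label{lem:count}
We have $cf(\Gamma)=\sum_{W\in\cW}\bar c(W)$.
\end{lemma}

\begin{proof}
Let $g$ have finite order. The subspace $X^g$ is spanned by any of its top-dimensional cells $\sigma$, so $g$ is essential in
$\Gamma_\sigma$. It is essential in no other cell group, since cell groups are determined by their fixed sets. Hence the conjugacy
class of $g$ contains essential elements of exactly one $W\in\cW$.

It remains to see that two essential elements of $W$ which are conjugate in $\Gamma$ are conjugate in $W$. If $W$ is a vertex group, the
vertex is the only fixed point of either element, so a conjugating element fixes it and lies in $W$. If $W$ is an edge group, the two
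elements are rotations about the same axis through the same unoriented angle. They are therefore equal or mutually inverse, and
so conjugate in the dihedral group $W$. In the other cases there is only one essential element.
\end{proof}

\subsection{Counting characters}

\begin{lemma}\label{lem:local}
For every cell group $W$, the abelian group $\Rbar(W)$ is generated by a set $B_W$ of $\bar c(W)$ irreducible characters.
\end{lemma}

\begin{proof}
We may assume that $W$ stabilizes a cell of $\cP$. Let $S$ be its set of Coxeter generators, and call $W$ \emph{even} if no two of them are
joined by an odd label.

\smallskip
\noindent\underline{Step 1: linear characters.}
Let $\lambda$ be a linear character of $W$, and let $s\in S$. Restrict $\lambda$ to $\langle S\setminus\{s\}\rangle$ and induce back to $W$. The result
lies in $I(W)$. By Frobenius reciprocity, its linear constituents are the linear characters that agree with $\lambda$ on
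$S\setminus\{s\}$, each with multiplicity one.

If $W$ is not even, choose $s$ joined to another generator by an odd label; then $\lambda$ is the only linear constituent. If $W$ is even,
there are two for every $s$, namely $\lambda$ and the character obtained from it by changing the sign at $s$. So, modulo $I(W)$ and the
non-linear irreducible characters, every linear character is $0$ in the first case and $\pm\one$ in the second. Consequently:
\begin{enumerate}
\item[($*$)] $\Rbar(W)$ is generated by the non-linear irreducible characters, together with $\one$ if $W$ is even.
\end{enumerate}
For the trivial group and for $C_2$ this is one generator. The group $D_m$ has $\lfloor (m-1)/2\rfloor$ non-linear irreducible characters,
so ($*$) gives $\lfloor m/2\rfloor$ generators. This proves the lemma except for vertex groups.

\smallskip
\noindent\underline{Step 2: vertex groups.}
The tiling triangulates a small sphere around the vertex. The stabilizer in $W$ of each simplex is a smaller cell group, and fixes the
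simplex pointwise. So the complex simplicial chain groups are permutation representations whose characters lie in $I(W)$. Their
alternating sum equals that of the homology of the sphere, which is $\one+\eps$. (This is Solomon's identity~\cite{Sol66} in rank three.)
Thus $\one+\eps$ lies in the ideal $I(W)$, and
\begin{equation}\label{eq:sign}
\eps\rho=-\rho\quad\text{in }\Rbar(W),\qquad\text{for all }\rho\in R(W).
\end{equation}

Suppose first that $W\neq\Delta(2,3,3)$. Then $W$ has a central involution $z$ with $\eps(z)=-1$. Let $r\in\{1,2,3\}$ be the number of
conjugacy classes of reflections in $W$. Each of these classes meets $S$, so $W$ has $2^r$ linear characters, and $W$ is even exactly when $r=3$.
Multiplication by $z$ matches the orientation-preserving conjugacy classes with the orientation-reversing ones. Hence
\begin{equation}\label{eq:cbar}
\bar c(W)=\tfrac12\,c(W)-r.
\end{equation}
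An irreducible character has $\rho(z)=\pm\rho(1)\ne0$, so $\eps\rho\neq\rho$. The non-linear ones therefore form $\frac12c(W)-2^{r-1}$
pairs $\{\rho,\eps\rho\}$. Let $B_W$ consist of one character from each pair, together with $\one$ if $r=3$. This set generates $\Rbar(W)$,
by ($*$) and~\eqref{eq:sign}. For each of $r=1,2,3$, its size is $\frac12c(W)-r$.

Finally let $W=\Delta(2,3,3)=S_4$, the symmetry group of the regular tetrahedron. The essential elements are the $4$-cycles, so $\bar c(W)=1$.
The non-linear irreducible characters are the standard character $\rho$, its twist $\eps\rho$, and a character $\psi$ of degree two. The
permutation characters on the vertices and on the edges of the tetrahedron are $\one+\rho$ and $\one+\rho+\psi$. They are induced from
the cell groups $D_3$ and $D_2$, so $\psi\in I(W)$. By ($*$) and~\eqref{eq:sign}, we can take $B_W=\{\rho\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H0}}\label{sec:basis}
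We first recall the natural maps $j_W\colon R(W)\to H_0$. Write a vertex $v$ of $X$ as $\gamma v_0$ with $\gamma\in\Gamma$ and $v_0\in\cP^{(0)}$.
Conjugation by $\gamma$ gives a map $j_v\colon R(\Gamma_v)\cong R(\Gamma_{v_0})\to H_0$. It does not depend on $\gamma$, because inner
automorphisms fix characters. If an edge $e$ of $X$ has endpoints $v$ and $v'$, then
$$j_v\circ\Ind_{\Gamma_e}^{\Gamma_v}=j_{v'}\circ\Ind_{\Gamma_e}^{\Gamma_{v'}};$$
after translating $e$ into $\cP$, this is the relation imposed by $\partial_1$. For a cell group $W$, choose a vertex $v\in X^W$ and put
$j_W=j_v\circ\Ind_W^{\Gamma_v}$. Any two choices of $v$ are joined by an edge path in $X^W$, so they give the same map. It follows that
$j_V=j_W\circ\Ind_V^W$ whenever $V\subset W$, and that the image of $j_W$ depends only on the conjugacy class of $W$.

By Lemmas~\ref{lem:count} and~\ref{lem:local}, the family
\begin{equation}\label{eq:basis}
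j_W(\rho),\qquad W\in\cW,\quad \rho\in B_W,
\end{equation}
has $cf(\Gamma)$ members. We show that it is a basis of $H_0$.

\smallskip
\noindent\underline{The family generates.}
Let $A$ be the subgroup it generates. We prove that $j_W(R(W))\subset A$ for every cell group $W$, by induction on $|W|$. We may assume that
$W\in\cW$. Then $R(W)$ is generated by $B_W$ and $I(W)$. We have $j_W(B_W)\subset A$ by definition, and
$j_W(I(W))=\sum_{V\subsetneq W}j_V(R(V))\subset A$ by induction. Applying this to the vertex groups gives $A=H_0$.

\smallskip
\noindent\underline{The family is independent.}
We use the usual trace map. Let $E$ be the complex vector space with basis the conjugacy classes $[g]$ of finite order elements
of $\Gamma$. For a finite subgroup $G$, define
$$\tau_G\colon R(G)\to E,\qquad \tau_G(\rho)=\frac1{|G|}\sum_{g\in G}\rho(g)\,[g].$$
The formula for an induced character gives $\tau_G\circ\Ind_V^G=\tau_V$. So the maps $\tau_{\Gamma_v}$ combine to a homomorphism
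$\tau\colon H_0\to E$. Its image spans $E$, because characters span the class functions on each $\Gamma_v$, and every element of finite
order is conjugate into some $\Gamma_v$ with $v\in\cP^{(0)}$. Thus $\tau$ takes the generating family~\eqref{eq:basis} to $cf(\Gamma)$ vectors
which span a space of dimension $cf(\Gamma)$. These vectors are linearly independent, and hence so is the family. \qed


\section{$cf(\Gamma)$ and $\chi(\cC)$ from the labels of $\cP$}\label{sec:formulas}

Only the explicit formulas remain. In view of Lemma~\ref{lem:count}, we have to decide which cells of $\cP$ have conjugate stabilizers.

\subsection{Conjugacy classes of cell groups}
Consider the equivalence relation on the cells of $\cP$ generated by the following two rules:
\begin{enumerate}[(a)]
\item two faces are equivalent if they share an edge with odd label;
\item at a vertex with labels $(2,3,3)$, or $(2,2,m)$ with $m$ odd, the two edges with equal labels are equivalent.
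\end{enumerate}
Write $[\cP^{(2)}]$ and $[\cP^{(1)}]$ for the sets of classes of faces and of edges. Rule (b) describes how geodesics pass through vertices,
a question studied by Lafont and Ortiz~\cite{LO09}; we include the short argument.

\begin{lemma}\label{lem:conjugate}
Two cells of $\cP$ have conjugate stabilizers if and only if they are equivalent.
\end{lemma}

\begin{proof}
The stabilizers are conjugate exactly when the subspaces spanned by the two cells lie in one $\Gamma$-orbit. In particular, the cells
must have the same dimension. Distinct vertices of $\cP$ lie in distinct orbits. For faces, the claim is the conjugacy criterion for
generators in Section~\ref{sec:tiling}.

Each edge of $X$ is a translate of a unique edge of $\cP$, which we call its \emph{type}. The line spanned by an edge $e$ of $\cP$ is a union
of edges of $X$, and $\Gamma_{e'}$ is conjugate to $\Gamma_e$ exactly when the type $e'$ occurs on this line. So it suffices to show that
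rule (b) lists the pairs of distinct types carried by opposite edges at a vertex $v$. The three types at $v$ correspond to the three
$\Gamma_v$-orbits of edges at $v$. Opposite edges have the same stabilizer, and hence the same label, so there is no such pair for
$\Delta(2,3,4)$ or $\Delta(2,3,5)$.

For $\Delta(2,3,3)$, a threefold axis of the regular tetrahedron joins a vertex to the centre of a face. These directions lie in different
orbits, so the two types with label $3$ form a pair. For $\Delta(2,2,m)=D_m\times C_2$, the two edges on the axis of $D_m$ are exchanged by $C_2$.
The other $2m$ edges lie in the perpendicular plane, where they alternate between the two remaining types. Opposite ones therefore have
different types exactly when $m$ is odd.
\end{proof}

\subsection{The formulas}
We have $c(D_m)=m/2+3$ for even $m$, $c(D_m)=(m+3)/2$ for odd $m$, and $c(S_4)=c(A_5)=5$. Together with~\eqref{eq:cbar} and
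$\bar c(\Delta(2,3,3))=1$, this gives the following values for the vertex groups:
$$
\begin{array}{c|cccc}
W&\Delta(2,2,m)&\Delta(2,3,3)&\Delta(2,3,4)&\Delta(2,3,5)\\ \hline
c(W)&2\,c(D_m)&5&10&10\\
\bar c(W)&\lfloor m/2\rfloor&1&3&4
\end{array}
$$
Now $cf(\Gamma)$ is given by Lemmas~\ref{lem:count} and~\ref{lem:conjugate}, while $\chi(\cC)$ is read off from the definition of $\cC$. This
completes the proof of the Main Theorem, in the following form.

\begin{mainthm}[\bf explicit]
The groups $K_0(C^*_r(\Gamma))$ and $K_1(C^*_r(\Gamma))$ are free abelian, of ranks $cf(\Gamma)$ and $cf(\Gamma)-\chi(\cC)$ respectively, where
\begin{align*}
cf(\Gamma)&=1+\big|[\cP^{(2)}]\big|+\sum_{[e]\in[\cP^{(1)}]}\lfloor m_e/2\rfloor+\sum_{v\in\cP^{(0)}}\bar c(\Gamma_v),\\
\chi(\cC)&=-1+2\,|\cP^{(2)}|-\sum_{e\in\cP^{(1)}}c(D_{m_e})+\sum_{v\in\cP^{(0)}}c(\Gamma_v).
\end{align*}
\end{mainthm}

\begin{remark}\label{rem:correction}
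When all labels are even, this expression for $cf(\Gamma)$ agrees with the one in Section~7 of the arXiv version of~\cite{LORS}. In general it does
not. The expression there counts one class of reflections for every face, uses $c(D_m)-3$ in place of $\lfloor m/2\rfloor$ also for odd $m$,
and takes $\bar c(\Delta(2,3,5))$ to be $5$. (This group has five orientation-reversing classes, but one of them consists of the reflections.)
The statement of the theorem in terms of $cf(\Gamma)$ and $\chi(\cC)$ is not affected.

For example, take the compact tetrahedron whose Coxeter diagram is a $4$-cycle with labels $3,5,3,5$. All four vertex groups are
$\Delta(2,3,5)$, all faces are equivalent, and no two edges are. So
$$cf(\Gamma)=1+1+8+16=26,\qquad \chi(\cC)=-1+8-22+40=25,$$
which gives $K_0(C^*_r(\Gamma))\cong\Z^{26}$ and $K_1(C^*_r(\Gamma))\cong\Z$. The earlier expression for $cf(\Gamma)$ evaluates to $29$.
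\end{remark}


\end{document}
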